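# The period map of Delaunay metrics of constant Q-curvature is a diffeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the period of the Delaunay metrics of constant Q-curvature is a strictly decreasing function of the necksize, with nonvanishing derivative. This holds for the Paneitz operator and the sixth-order GJMS operator in all admissible dimensions, and for every GJMS operator in high dimension. It gives the exact number of constant Q-curvature metrics conformal to a product metric on $S^1\times S^{n-1}$. We also classify the singular solutions of the fractional equation for all orders between 2 and 4.

## 1. Introduction

Let $1<\sigma<n/2$, $\alpha=(n-2\sigma)/2$ and $p=\frac{n+2\sigma}{n-2\sigma}=1+2\sigma/\alpha$. Positive solutions of
$$(-\Delta)^\sigma u=u^p\quad\text{in }\mathbb R^n\setminus\{0\}\tag{1}$$
describe conformal metrics of constant Q-curvature of order $2\sigma$ on $\mathbb R\times S^{n-1}$. For non-integer $\sigma$ we read (1) as $u=(-\Delta)^{-\sigma}u^p$. Solutions with a non-removable singularity are radial (see [8, 14] and [16, Prop. 2.1]).

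Write $u=\mathrm{const}\cdot|x|^{-\alpha}v(\log|x|)$, normalized so that the cylinder is $v\equiv1$. By the formula for $(-\Delta)^\sigma|x|^{-\alpha+i\xi}$, equation (1) becomes
$$v=K*v^p\ \text{ on }\mathbb R,\qquad \widehat K(\xi)=\frac1{\Theta(\xi^2)},\qquad \Theta(x)=\prod_{j\ge0}\frac{1+x/a_j^2}{1+x/b_j^2},\tag{2}$$
where $a_j=\alpha+2j$ and $b_j=a_j+2\sigma$. For $\sigma=k\in\mathbb N$ this is the ODE $\prod_{j<k}(1-a_j^{-2}\partial_t^2)v=v^p$.

A *solution* is a positive finite solution of (2). A *profile of period $T$* is a nonconstant, even, $T$-periodic solution that is nonincreasing on $[0,T/2]$. Its *necksize* is $\varepsilon=\min v$. Define $\omega>0$ and $T_0$ by
$$\Theta(\omega^2)=p,\qquad T_0=2\pi/\omega .$$

### Known results

For $\sigma=1$, the singular solutions are periodic [6] and the period is monotone [5, 22]. This underlies Schoen's count of constant scalar curvature metrics on $S^1\times S^{n-1}$ [19].

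The classification by necksize is due to Frank and König for $\sigma=2$ [11] and to König for all integers $\sigma$ [16]; see also [4] for $\sigma=3$. Jin, Liao and Xiong classified the solutions for $0<\sigma<1$ [13]; see also [1]. For non-integer $\sigma$, solutions of large period were constructed in [10, 14]. A classification for $\sigma$ slightly larger than 1 is announced in [1].

These classification theorems do not say whether the period determines the solution. The count that would follow is stated in [18] for $\sigma=2$ and in [3] for $\sigma=3$. However, the later paper of Andrade, König, Ratzkin and Wei [2, §1.3] records that, even for $\sigma=2,3$, "the monotonicity of the period length is an open problem."

### New results

**Theorem 1.** Assume one of the following:

- (a) $1<\sigma\le2$ and $n>2\sigma$;
- (b) $\sigma=3$ and $n\ge7$;
- (c) $\sigma\ge2$ and $n\ge4000\,\sigma$.

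There is no profile of period $T\le T_0$, and exactly one profile $v_T$ of each period $T>T_0$. It depends smoothly on $T$. The $T$-periodic solutions of $\varphi=K*(pv_T^{p-1}\varphi)$ are the multiples of $v_T'$.

If (a) holds or $\sigma$ is an integer, the period map $\varepsilon\mapsto T$ is a diffeomorphism from $(0,1)$ onto $(T_0,\infty)$, with $dT/d\varepsilon<0$.

**Theorem 2.** Let $1<\sigma\le2$. Up to translation, every solution of (2) is the constant 1, the spherical solution $A(\cosh t)^{-\alpha}$, or $v_T$ for a unique $T>T_0$.

**Corollary 3.** Let $\sigma=k$ be an integer satisfying (a), (b) or (c). Let $g$ be the product metric on $(\mathbb R/T\mathbb Z)\times S^{n-1}$.

1. Up to scaling and rotation of the circle, $[g]$ contains exactly $\lceil T/T_0\rceil$ metrics of constant Q-curvature of order $2k$. They are $g$ and $v_{T/j}^{2/\alpha}g$ for the integers $1\le j<T/T_0$.
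2. For $T>T_0$, all of them except $v_T^{2/\alpha}g$ are unstable for the normalized total Q-curvature. So this metric is the only possible minimizer.
3. The bounded Jacobi fields of any profile $v$ on $\mathbb R\times S^{n-1}$ are the multiples of $v'$.

We do not treat $\sigma<1$, nor $\sigma>2$ with $\sigma\ne3$ and $n<4000\sigma$. For non-integer $\sigma>2$ we do not claim that every periodic solution is a translate of a profile or constant. The constant 4000 is not optimized.

### Method

We follow the scheme by which Musso and Nicolodi [17] classified the closed critical curves of the conformal arclength functional. One shows that the Jacobian of the period map never vanishes, studies the map at the boundary of the parameter space, and concludes that it is a global diffeomorphism. Closed solutions are then labelled by integers, here the number $j$ in Corollary 3.

In [17] the Jacobian is computed with elliptic integrals. No quadrature is available for (2). Instead we deduce nondegeneracy from a pointwise inequality, $(\star)$ below, and total positivity [15]. Testing an eigenfunction against explicit elements of the range of the linearized operator is in the spirit of [12], and $(\star)$ is in the spirit of Souplet's pointwise inequality [20]. The reflection argument in Theorem 2 comes from [11, 21].

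Throughout, $w=v^p$, $V=pv^{p-1}$, $L=T/2$, $G_\mu(t)=\frac\mu2e^{-\mu|t|}$, and
$$\beta=v^p-1-p(v-1)\ge0 .$$

## 2. The kernel and a priori bounds

The Beta integral gives
$$K(t)=\int\kappa(t+s)\kappa(s)\,ds,\qquad \kappa(t)=c\,e^{-\alpha t}(1-e^{-2t})^{\sigma-1}\mathbf 1_{t>0},\qquad\int\kappa=1 .$$
The function $\kappa$ is log-concave and lies in $W^{1,1}$, and $e^{\alpha t}\kappa$ is nondecreasing. Hence $K\in W^{2,1}$ is an even, positive, log-concave probability density with $|K'|\le\alpha K$.

On $[0,\infty)$ we have $\Theta'>0$, and $\Theta(x)\ge1+x/\alpha^2$ because $a_{j+1}\le b_j$. Also $1/\Theta$ is convex, being a product of log-convex factors.

For $0<L\le\infty$ let $K_L$ be the $2L$-periodization of $K$, with $K_\infty=K$. Convolution with $K$ acts on even and odd $2L$-periodic functions through the kernels
$$K^\pm(t,s)=K_L(t-s)\pm K_L(t+s),\qquad 0\le t,s\le L .$$

**Lemma 4.** We have $K_L'<0$ on $(0,L)$, so $K^->0$ on $(0,L)^2$. The kernel $K^+$ is TP$_2$, that is,
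$$K^+(t,s)K^+(t',s')\ge K^+(t,s')K^+(t',s)\qquad(t\le t',\ s\le s').$$

*Proof.* First let $1<\sigma\le2$. The binomial series gives
$$K(t)=c_0e^{-\alpha|t|}-\sum_{j\ge1}c_je^{-a_j|t|},\qquad 0\le c_j=O(j^{-2\sigma}).$$
Since $K'(0)=0$, we have $c_0\alpha=\sum_{j\ge1}c_ja_j$. Put $S_a(t)=\sinh a(L-t)/\sinh aL$, which is strictly decreasing in $a$. Then
$$-K_L'=\sum_{j\ge1}c_ja_j(S_\alpha-S_{a_j})>0\quad\text{on }(0,L).$$

For $t\le s$, the term $e^{-a|t|}$ contributes $2\cosh(at)\cosh a(L-s)/\sinh aL$ to $K^+$. Therefore
$$K^+(t,s)=A(t)B(s)\Big(1-\sum_{j\ge1}A_j(t)B_j(s)\Big)\qquad(t\le s),$$
with $A,B>0$, $A_j\ge0$ nondecreasing and $B_j\ge0$ nonincreasing. This formula and symmetry show that $\partial_t\log K^+(t,s)$ is nondecreasing in $s$ on each side of the diagonal. It is continuous across the diagonal because $K\in C^1$. This proves TP$_2$. For $L=\infty$, use the limits of these formulas.

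For $\sigma>2$ we have $K_{\alpha,\sigma}=G_\alpha*K_{\alpha+2,\sigma-1}$. The Dirichlet Green kernel $G_\alpha^-$ is positive, the Neumann Green kernel $G_\alpha^+$ is TP$_2$, and composition preserves TP$_2$. The lemma follows by induction. ∎

Put $m=K/K(0)$.

**Lemma 5.** Every solution is smooth and satisfies $|v'|\le\alpha v$ and $v^{p-1}\le p+1$. If $\sigma\ge2$, then also $v\le e^p$.

*Proof.* Since $|K'|\le\alpha K$, the function $\log v$ is $\alpha$-Lipschitz. Induction with $v^{(j+1)}=K'*w^{(j)}$ gives smoothness and $|v^{(j)}|\le C_jv$.

Lemma 4 with $L=\infty$ gives $K(r+s)+K(r-s)\ge2m(s)K(r)$. Hence $v(t+s)+v(t-s)\ge2m(s)v(t)$. By convexity of $x^p$,
$$v\ge v^p\int Km^p=v^p\,\frac{\int m^{p+1}}{\int m}\ge\frac{v^p}{p+1}.$$
The last step uses $m(s)^{p+1}\ge m((p+1)s)$, which follows from log-concavity.

Now let $\sigma\ge2$ and $\tilde u(x)=x^{-\alpha/2}v(\frac12\log x)$. The factorization of $K$ turns (2) into
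$$\tilde u(x)=\frac c2\int_x^\infty(y-x)^{\sigma-1}F(y)\,dy,\qquad F(y)=\int_0^\infty\kappa(s)e^{-p\alpha s}\,\tilde u(ye^{-2s})^p\,ds .$$
So $\tilde u$ is convex. Moreover $\tilde u(x)$ is the integral of $\tilde u(e^{-2s}(x+a))^p$ against a positive measure in $(a,s)$.

If $\tilde u^\gamma$ is convex and $0<\gamma\le1$, then $\tilde u^{\gamma/p}$ is an $L^{p/\gamma}$ norm of positive convex functions, so it is convex. Iterating and passing to the limit, $\log\tilde u$ is convex.

For $z=\log v$ this says $z''\ge2z'-2\alpha$. Applying it also to $v(-t)$ gives $z''\ge-2\alpha$. Put
$$\tau=\tfrac12\int t^2K=\Theta'(0)=\sum_j(a_j^{-2}-b_j^{-2}).$$
For fixed $\alpha$, this sum is concave in $\sigma$, vanishes at $\sigma=0$ and equals $\alpha^{-2}$ at $\sigma=1$. So $\tau\le\sigma/\alpha^2$. By Jensen's inequality,
$$v(t)^{1-p}=\int K(s)e^{p(z(t+s)-z(t))}ds\ge e^{-2p\alpha\tau}\ge e^{-p(p-1)}.\qquad∎$$

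Let $v$ be a profile. Differentiating (2) gives $v'=K*(Vv')$ and $v''=K'*w'$. By Lemma 4,
$$v'<0\ \text{ on }(0,L),\qquad v''(0)<0<v''(L).\tag{3}$$
The Perron–Jentzsch theorem for the positive kernel $K^-$ then gives:

**(O)** On odd $T$-periodic functions, the largest eigenvalue of $\varphi\mapsto K*(V\varphi)$ is 1. It is simple, with eigenfunction $v'$.

## 3. A pointwise inequality implies nondegeneracy

The key inequality for a profile is
$$Y:=-v''+\frac{v'^2}{v}-\omega^2\,\frac{1-v^{1-p}}{p-1}>0\quad\text{on }(0,L).\tag{$\star$}$$

**Proposition 6.** If a profile satisfies $(\star)$, then $\varphi=K*(V\varphi)$ has no nonzero even $T$-periodic solution.

*Proof.* On even $T$-periodic functions put
$$\langle f,h\rangle=\int_0^Lfh\,v^{p+1}dt,\qquad Mf=\frac{K*(v^pf)}{v}.$$
The operator $M$ is compact, self-adjoint and positive definite, and $M1=1$. Its kernel is positive, so its largest eigenvalue $\lambda$ on $1^\perp$ lies in $(0,1)$. A solution $\varphi$ would give $M(\varphi/v)=p^{-1}\varphi/v$. It therefore suffices to prove $p\lambda<1$.

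By TP$_2$, the probability densities $s\mapsto K^+(t,s)w(s)/v(t)$ increase with $t$ in the likelihood ratio order. Hence $M$ preserves the class of functions nonincreasing on $[0,L]$.

The nonincreasing functions in $1^\perp$ span a dense subspace of $1^\perp$. Choose one, $h$, with nonzero projection on the $\lambda$-eigenspace. Then $f=\lim\lambda^{-N}M^Nh$ is a nonzero nonincreasing eigenfunction, and it is smooth.

For every smooth even $T$-periodic $\chi$, symmetry of $K$ gives
$$\int_0^Lv^pf\,(K*\chi)=\lambda\int_0^Lvf\chi.\tag{4}$$
Put $U=v^{-p}-pv^{-1}$ and $g=v'/v$.

Taking $\chi=1$ in (4) gives $\int v^pf=\lambda\int vf$. Thus
$$\langle f,U\rangle=(1-p\lambda)\langle f,v^{-p}\rangle .$$
Here $\langle f,v^{-p}\rangle\le0$ by Chebyshev's covariance inequality.

Next take $\chi=w''=pv^{p-1}v''+p(p-1)v^pg^2$, so that $K*\chi=v''$. Then (4) reads
$$(1-p\lambda)\int_0^L v^pfv''=\lambda p(p-1)\langle f,g^2\rangle .$$
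Integration by parts gives $\int v^pfv''=-I-p\langle f,g^2\rangle$, where $I=\int_0^Lv^pf'v'\ge0$. Hence
$$p(1-\lambda)\langle f,g^2\rangle=(p\lambda-1)I .$$

Suppose $p\lambda\ge1$. Then $\langle f,U\rangle\ge0$ and $\langle f,g^2\rangle\ge0$. So $\langle f,E\rangle\ge0$ for
$$E=g^2+\frac{2\omega^2}{p(p-1)}\,U .$$
On the other hand, $E'=-2gY/v>0$ on $(0,L)$, by (3) and $(\star)$. Since $f$ is nonincreasing, nonconstant and orthogonal to 1, Chebyshev's inequality gives $\langle f,E\rangle<0$. This is a contradiction. ∎

Since $(1-v^{1-p})/(p-1)\le\log v$, we have
$$Y\ge y+\frac{v'^2}{v}+\omega^2(v-1-\log v),\qquad y:=-v''-\omega^2(v-1).\tag{5}$$
In particular, $y\ge0$ implies $(\star)$.

## 4. The orders $1<\sigma\le2$

For $x_*>0$ let $R$ be the kernel with $\widehat R(\xi)=r(\xi^2)$, where
$$r(x)=\frac{x-x_*}{\Theta(x)-\Theta(x_*)} .$$
Comparing Fourier transforms gives $-K''-x_*K=R-\Theta(x_*)R*K$. Whenever $R$ is integrable and decays exponentially, it follows for continuous $\chi$ of at most linear growth that
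$$\psi=K*\chi\quad\Longrightarrow\quad-\psi''-x_*\psi=R*\big(\chi-\Theta(x_*)\psi\big).\tag{6}$$

**Lemma 7.** Let $1<\sigma\le2$. Then $R=\int G_\mu\,d\rho(\mu)$ for a finite positive measure $\rho$ on $(a_1,\infty)$, and
$$\int\frac{\mu^2}{\mu^2-a_1^2}\,d\rho\le r(-a_1^2).$$

*Proof.* If $\sigma=2$, then $\Theta$ is quadratic and the second root of $\Theta=\Theta(x_*)$ is less than $-a_1^2$. So $\rho$ is a point mass.

Let $\sigma<2$, so that $a_1<b_0<a_2<b_1<\cdots$. Define $r_N$ like $r$, using
$$\Theta_N(x)=\Big(1+\frac x{a_0^2}\Big)\prod_{j<N}\frac{1+x/a_{j+1}^2}{1+x/b_j^2}.$$
On each of the $N$ intervals $(-b_j^2,-a_{j+1}^2)$, the function $\Theta_N$ goes from $+\infty$ to 0. So each contains a root $-\mu_j^2$ of $\Theta_N=\Theta_N(x_*)$. Together with $x_*$, these are all $N+1$ roots. They are therefore simple, and $\Theta_N'(-\mu_j^2)<0$.

The residues of $r_N$ are thus positive, as is $r_N(\infty)$. So
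$$r_N(x)=\int\frac{\mu^2}{\mu^2+x}\,d\rho_N(\mu)$$
for a positive measure $\rho_N$ on the compact interval $[a_1,\infty]$, of mass $r_N(0)$.

Let $\rho$ be a weak limit. It has no atom at $\infty$, since $\Theta(x)\asymp x^\sigma$ implies $r(\infty)=0$. The stated inequality follows by lower semicontinuity, and it excludes an atom at $a_1$. ∎

**Proof of $(\star)$ in case (a).** Apply (6) with $x_*=\omega^2$, $\psi=v-1$ and $\chi=w-1$. This gives
$$y=R*\beta.\tag{7}$$
Both $R$ and $\beta$ are nonnegative, so (5) gives $(\star)$. ∎

Lemma 7 also gives uniqueness from Cauchy data for the nonlocal equation.

**Lemma 8.** Let $1<\sigma\le2$ and let $q$ be continuous with $0<q\le p(p+1)$. Suppose $\psi=K*(q\psi)$ has at most linear growth and $\psi(0)=\psi'(0)=0$. Then $\psi=0$.

*Proof.* Put $a=a_1=\alpha+2$, $x_*=a^2$ and $\Theta_*=\Theta(a^2)$. We first show that $q<2\Theta_*$.

The function $\ell(\mu)=\log(1+a^2/\mu^2)$ is convex. So for $j\ge1$,
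$$\ell(a_j)-\ell(b_{j-1})\ge(\sigma-1)\big(\ell(a_j)-\ell(a_{j+1})\big).$$
Summing gives $\Theta_*\ge2^{\sigma-1}(1+a^2/\alpha^2)$. On $[1,2]$ we have $3\sigma\le2^{\sigma+1}$ and $\sigma^2\le2^\sigma$. Hence
$$\alpha^2p(p+1)=2(\alpha^2+3\sigma\alpha+2\sigma^2)<2^{\sigma+1}(\alpha^2+2\alpha+2)\le2\alpha^2\Theta_* .$$

Now use the norm $\|\chi\|=\|e^{-a|t|}\chi\|_{L^2}$. If $h=G_\mu*\chi$ and $\tilde h=e^{-a|t|}h$, integration by parts gives
$$\mu^2\int e^{-2a|t|}\chi h=\int\tilde h'^2+(\mu^2-a^2)\int\tilde h^2 .$$
So $\|G_\mu*\chi\|\le\frac{\mu^2}{\mu^2-a^2}\|\chi\|$. By Lemma 7, convolution with $R$ has norm at most $r(-a^2)=2a^2/\Theta_*$.

Since the Cauchy data of $\psi$ vanish,
$$\psi(t)=\int_0^t\frac{\sin a(t-s)}a\,(\psi''+a^2\psi)(s)\,ds .$$
The Fourier transform of $a^{-1}e^{-at}\sin(at)\mathbf 1_{t>0}$ has modulus $(4a^4+\xi^4)^{-1/2}\le1/(2a^2)$. Applying this on each half-line and then using (6),
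$$\|\psi\|\le\frac1{2a^2}\|\psi''+a^2\psi\|\le\frac1{\Theta_*}\|(q-\Theta_*)\psi\| .$$
Since $|q-\Theta_*|<\Theta_*$ everywhere, $\psi=0$. ∎

**Proposition 9.** For $1<\sigma\le2$, every solution is a translate of 1, of the spherical solution, or of a profile.

*Proof.* Let $v$ be nonconstant. If $v'(t_0)=0$, Lemmas 5 and 8 apply to $\psi(t)=v(t_0+t)-v(t_0-t)$, with $q$ the difference quotient of $x^p$. So $v$ is symmetric about each critical point.

If there are two critical points, $v$ is periodic. Reflecting in the endpoints of a maximal interval where $v'<0$ shows that $v$ is a translate of a profile.

Otherwise, after a translation, either $v'\neq0$ on $J=\mathbb R$, or $v$ is even and $v'\ne0$ on $J=(0,\infty)$. By (2), the limits of $v$ at $\pm\infty$ lie in $\{0,1\}$.

Let $\mathcal K$ be the operator on $J$ with kernel $K(t-s)$ in the first case and $K^-(t,s)$ in the second. The positive function $V^{1/2}|v'|$ is fixed by $V^{1/2}\mathcal KV^{1/2}$. By the Schur test, this operator has norm at most 1 on $L^2(J)$. If $v\to1$ at one end, indicator functions of long, distant intervals show that the norm is at least $p>1$. Hence $v\to0$ at both ends.

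It follows that $v\le\frac12K*v+C\,K*\mathbf 1_{[-C,C]}$ for some $C$. Iterating gives $v\in L^1\cap L^\infty$, so $u\in L^{p+1}(\mathbb R^n)$. By [7], positive solutions of $u=(-\Delta)^{-\sigma}u^p$ in this class have the form $c_1(c_2+|x-x_0|^2)^{-\alpha}$. Since $u$ is radial, $v$ is a translate of the spherical solution. ∎

## 5. The inequality $(\star)$ in cases (b) and (c)

For $\sigma>2$ the kernel $R$ can change sign. We show that a small negative part of $y$ does no harm.

For a profile, put $d=1-\min v$ and $D=\max v-1$. Integrating (2) over a period gives
$$\int_0^L(v^p-v)\,dt=0,\tag{8}$$
so $0<d<1$ and $D>0$.

Suppose $y\ge-\omega^2\eta$ for a constant $\eta\ge0$. Then $v'^2/\omega^2+(v-1-\eta)^2$ is nondecreasing on $[0,L]$, so
$$(D-\eta)^2\le v'^2/\omega^2+(v-1-\eta)^2\le(d+\eta)^2.\tag{9}$$

**Lemma 10.** Suppose $y\ge-\omega^2\eta$ with $0\le\eta\le1/100$, and that either
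$$\eta\le\frac{D^2}5\qquad\text{or}\qquad\eta\le\frac{d^2}{45(p+1)^2}.$$
Then $(\star)$ holds.

*Proof.* Let $t_1\in(0,L)$ satisfy $v(t_1)=1$. We first show that $t_1\le\pi/\omega$.

Let $h$ be the $T$-periodic function equal to $\sin(\pi t/t_1)$ for $|t|\le t_1$ and to 0 for $t_1\le|t|\le L$. Jensen's inequality for the convex function $1/\Theta$, followed by (O), gives
$$\frac{\int h^2}{\Theta(\pi^2/t_1^2)}\le\int h\,(K*h)\le\int\frac{h^2}V\le\frac1p\int h^2 ,$$
with integrals over a period. So $t_1\le\pi/\omega$. From now on rescale time so that $\omega=1$.

Suppose $Y\le0$ at some point. At that point (5) gives
$$\frac{(v-1)^2}{2\max(1,v)}\le v-1-\log v\le\eta,\qquad v'^2\le v\eta .$$
Hence $v\le1.16$, $|v-1|\le1.53\sqrt\eta$ and $v'^2\le1.16\eta$ there. Since $\eta\le0.1\sqrt\eta$, (9) gives
$$D\le2.1\sqrt\eta .$$
This contradicts the first alternative.

In the second alternative, put $\delta=d/(p+1)\le1/2$. Then
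$$D\le0.32\,\delta,\qquad\pi\eta\le0.035\,\delta,\qquad(1+D)^p\le e^{0.32}<1.38,\qquad d+\eta\le1.006\,d .$$

Duhamel's formula and $y\ge-\eta$ give $v-1\le\eta(1-\cos t)+D\cos t$ on $[0,\pi]$. For $v\ge1$ we have $v^p-v\le(p-1)v^p(v-1)$. Therefore
$$\int_0^{t_1}(v^p-v)\,dt\le(p-1)(1+D)^p(D+\pi\eta).$$
By (9), $|v'|\le d+\eta$. Using the concavity of $s-s^p$,
$$\int_{t_1}^L(v-v^p)\,dt\ge\frac1{d+\eta}\int_{1-d}^1(s-s^p)\,ds\ge\frac{(p-1)d^2}{2(p+1)(d+\eta)} .$$
The two time integrals are equal by (8). This gives $\frac12\le1.38\cdot0.355\cdot1.006<0.493$, a contradiction. ∎

**Proof of $(\star)$ in case (b).** Take $x_*=\omega^2$. Now $\Theta$ is cubic, and
$$r(x)=\frac{C}{x^2+Ax+B},\qquad A=e_1+\omega^2,\qquad B=e_2+e_1\omega^2+\omega^4,\qquad C>0 .$$
Here $e_1=3\mu^2+8$ and $e_2=3\mu^4+16$, with $\mu=\alpha+2$, are the elementary symmetric functions of $a_0^2,a_1^2,a_2^2$. Formula (7) still holds.

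If the two poles of $r$ are real, then $R>0$ and we are done. This is so for $n=7$, where $\Theta(-15)>21>13=p$. We may therefore assume $n\ge8$, so $p\le7$, and that the poles are $-\zeta^2$ and $-\bar\zeta^2$ with $\theta=\arg\zeta\in(0,\pi/4)$.

Since $p=\prod_{j<3}(1+2/a_j)$, we have $\omega^2\le2a_2=2\mu+4$. Hence, as $\mu>2$,
$$3A^2-8B=3e_1^2-8e_2-2e_1\omega^2-5\omega^4\ge3\mu^2(\mu-2)^2+88\mu^2-112\mu-80>0 .$$
So $\cos^22\theta=A^2/(4B)>2/3$, which gives $\theta<\pi/10$.

The kernel $R$ is a positive multiple of $e^{-|t|\operatorname{Re}\zeta}\sin(|t|\operatorname{Im}\zeta+\theta)$. Summing its negative lobes gives
$$\frac{\int R_-}{\int R}=\frac{e^{-(\pi-\theta)\cot\theta}}{2\cos\theta\,(1-e^{-\pi\cot\theta})}<9\cdot10^{-5},$$
since this expression increases with $\theta$ and is below $8.8\cdot10^{-5}$ at $\pi/10$. As $\int R=\omega^2/(p-1)$, (7) gives $y\ge-\omega^2\eta$ with
$$\eta=9\cdot10^{-5}\,\frac{\max\beta}{p-1}.$$

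By Lemma 5, $v\le5$: use $v\le e^p$ if $p\le1.6$, and $v^{p-1}\le p+1$ otherwise. We have $\beta/(p-1)\le1$ where $v\le1$, and $\beta/(p-1)\le v^p\log v<65$ where $v\ge1$. So $\eta<1/100$.

The maximum of $\beta$ occurs at an extremum of $v$. Taylor's formula with integral remainder bounds it in each case.

- At the maximum of $v$, $\beta/(p-1)\le\frac12p(p+1)D^2\le28D^2$. In this case $\eta\le D^2/5$.
- At the minimum of $v$, $\beta/(p-1)\le\max(1,p/2)\,d^2\le3.5d^2$. In this case $\eta\le d^2/(45\cdot64)$.

Lemma 10 applies in both cases. ∎

**Proof of $(\star)$ in case (c).** Here $p\le1.0011$. By Lemma 5, $V\le pe^{p(p-1)}\le1.003$.

Put $\tilde y=-w''-\omega^2(w-1)$, so that $y=K*\tilde y$. Convexity gives $V(v-1)\ge w-1$, and therefore
$$\tilde y\ge Vy-(p-1)V\,v'^2/v .\tag{10}$$
Define
$$H(t)=p\int_0^\infty K(|t|+s)\,\frac{\sin\omega s}{\omega}\,ds .$$
Since $\widehat K(\omega)=1/p$, we have $H'(0+)=-\frac12$ and $H''+\omega^2H=pK-\delta_0$. Consequently
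$$H*\tilde y=\beta\ge0,\qquad\int H=\frac{p-1}{\omega^2}.$$

Log-concavity gives $K(|t|+s)\le K(t)m(s)$, so $H\le pK\int_0^\infty s\,m(s)\,ds$. Write $m(s)=\mathbb P(S>s)$ for $s\geq 0$, with $S$ a positive random variable. Then
$$\int_0^\infty s\,m(s)\,ds=\frac{\mathbb ES^2}2\le\frac{\mathbb ES^3}{2\,\mathbb ES}=3\tau .$$
Thus $N:=K-H/(3p\tau)$ is nonnegative.

To bound its mass, note that
$$\log\Theta(x)=\sum_j\int_{a_j}^{b_j}\frac{2x\,d\mu}{\mu(\mu^2+x)}\ge\frac{\tau x}{1+x/\alpha^2}\ge\frac{\tau x}{\Theta(x)} .$$
At $x=\omega^2$ this gives $\tau\omega^2\le p(p-1)$. Hence $\int N\le1-1/(3p^2)\le0.67$.

Let $\eta=\max(0,-\min y)/\omega^2$. Since $d+\eta<1+\eta$, the upper bound in (9) implies
$$\frac{v'^2}{\omega^2v}\le\frac{2(d+\eta)^2}{1+\eta}.$$
Now $y=\beta/(3p\tau)+N*\tilde y\ge N*\tilde y$. With (10), this gives
$$\eta\le0.673\Big(\eta+2(p-1)\frac{(d+\eta)^2}{1+\eta}\Big),\qquad\text{so}\qquad\eta\le0.0046\,\frac{(d+\eta)^2}{1+\eta}.$$
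It follows first that $\eta\le0.005\,d$, and then that $\eta\le0.005\,d^2\le d^2/(45(p+1)^2)$. Lemma 10 applies. ∎

## 6. The period map

**Proof of Theorem 1.** By Sections 4 and 5, Proposition 6 applies to every profile. Together with (O), it proves the statement on the linearized equation.

*Local structure.* Rescale the period to 1 and regard (2) as an equation $\mathcal F(T,v)=0$ for positive even $v\in C(\mathbb R/\mathbb Z)$. The map $\mathcal F$ is smooth, because $T\mapsto T\kappa(T\,\cdot)$ is smooth into $L^1$. The derivative $\partial_v\mathcal F$ is the identity minus a compact operator. By Proposition 6, it is invertible at every profile.

Since $K\in W^{2,1}$, solutions that are close in $C^0$ are close in $C^2$. By (3), solutions near a profile are again profiles. So the pairs $(T,v)$ with $v$ a profile form a smooth one-dimensional manifold $\mathcal D$, and $T:\mathcal D\to(0,\infty)$ is a local diffeomorphism.

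*Boundary behaviour.* Pairing $v'=K*(Vv')$ with $\sin(2\pi t/T)$ gives
$$\min V\le\Theta(4\pi^2/T^2)\le\max V\le p(p+1).\tag{11}$$
So there are no profiles of small period.

Consider a sequence of profiles whose periods converge in $(0,\infty)$. By Lemma 5 and $\max v>1$, a subsequence converges to a profile or to the constant 1. In the second case (11) forces $T\to T_0$.

Hence $T:\mathcal D\to(0,\infty)$ is proper over each of $(0,T_0)$ and $(T_0,\infty)$. On each of these intervals, the number of profiles is finite and constant. On $(0,T_0)$ it is zero. Since the image of $T$ is open, there is no profile of period $T_0$ either.

*The degree is one.* By the previous step, all profiles tend to 1 as $T\downarrow T_0$. At $(T_0,1)$ the kernel of $\partial_v\mathcal F$ is spanned by $\cos2\pi t$, and transversality holds because $\Theta'>0$.

By the Crandall–Rabinowitz theorem [9], the nonconstant solutions near $(T_0,1)$ form one smooth curve $(T(s),v^s)$, $s\ne0$, with $v^s=1+s\cos2\pi t+o(s)$. By (2) the expansion holds in $C^2$. So for small $|s|$, the function $v^s$ is a profile exactly when $s>0$.

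For small $s>0$ we have $T'(s)\ne0$, since otherwise $\partial_sv^s\neq0$ would lie in the kernel of $\partial_v\mathcal F$. Thus $T(s)$ is strictly increasing there. There is exactly one profile for $T$ slightly larger than $T_0$, and hence for every $T>T_0$.

*The necksize.* The function $\varepsilon(T)=v_T(T/2)<1$ is smooth and tends to 1 as $T\downarrow T_0$.

Suppose (a) holds, and put $\tilde v_T(t)=v_T(t+T/2)$. The function $\psi=\partial_T\tilde v_T$ is even and solves the linearized equation. It equals $-t\tilde v_T'/T$ plus a periodic function, so it is nonzero and has linear growth. By Lemma 8, $\varepsilon'(T)=\psi(0)\ne0$. Hence $\varepsilon'<0$.

If $\varepsilon(T)$ had a positive limit as $T\to\infty$, a subsequence of $\tilde v_T$ would converge to an even solution that is nondecreasing on $[0,\infty)$ and less than 1 at the origin. Proposition 9 excludes this. So $\varepsilon$ maps $(T_0,\infty)$ onto $(0,1)$.

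Suppose instead that $\sigma$ is an integer. König [16, Theorems 1.1 and 1.2(i)] proved that each $\varepsilon\in(0,1)$ is the necksize of exactly one profile, and that its period is a $C^1$ function of $\varepsilon$. This function is the inverse of $\varepsilon(T)$. So both derivatives are nonzero, and they are negative because $\varepsilon(T)\to1$ as $T\downarrow T_0$. ∎

**Proof of Theorem 2.** Combine Proposition 9 with Theorem 1. ∎

**Proof of Corollary 3.**

1. Integrating the Q-curvature equation shows that the constant is positive. After scaling, the metric lifts to a solution of (1) with a non-removable singularity. By [16, Theorem 1.1], this is the cylinder or a translate of a profile. A profile closes up on $\mathbb R/T\mathbb Z$ exactly when its period is $T/j$ for an integer $j\ge1$. Theorem 1 now gives the list.

2. An odd function $\varphi$ is orthogonal to $v^p$, so it is an admissible variation. If $K*(V\varphi)=\Lambda\varphi$ with $\Lambda>1$, the second variation in the direction $\varphi$ is a positive multiple of $(\Lambda^{-1}-1)\int V\varphi^2<0$.

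   For $v=1$, take $\varphi=\sin(2\pi t/T)$. For $v=v_{T/j}$ with $j\ge2$, the odd eigenfunction $v'$ has eigenvalue 1 and changes sign in $(0,T/2)$. Since $K^->0$, the largest odd eigenvalue exceeds 1.

3. Parametrize the profiles by $\varepsilon$, with the minimum at $t=0$. By [16, Theorem 1.2(ii)], every Jacobi field of subexponential growth is a combination of $v'$ and $\partial_\varepsilon v$. Differentiating $v(t+T)=v(t)$ in $\varepsilon$ gives
$$\partial_\varepsilon v(t+T)-\partial_\varepsilon v(t)=-\frac{dT}{d\varepsilon}\,v'(t).$$
Since $dT/d\varepsilon\ne0$, the field $\partial_\varepsilon v$ is unbounded. ∎
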